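\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\sse}{\mathsf{E}}
\newcommand{\ssd}{\mathsf{D}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\aff}{\operatorname{aff}}

\title[Parallelohedra with mirror symmetries]
{The Voronoi conjecture for parallelohedra with mirror symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Voronoi conjecture, a convex polytope that tiles $\rr^d$ by translations is an affine image of the Voronoi polytope of a lattice. We show that every mirror symmetry lowers the dimension of this problem. If a parallelohedron is preserved by $k$ reflections with linearly independent directions, then one of its sections is a $(d-k)$-dimensional parallelohedron, and the conjecture holds for the polytope if and only if it holds for that section.

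It follows that the conjecture is true in every dimension when $k\geq d-5$, with no assumption on the face structure, and that a counterexample of the least dimension has no mirror. For $k=d$ we obtain a complete classification. In particular, unconditional convex bodies that tile by translations are described by binary linear codes with positive weights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Convex polytopes that tile space by translations are called parallelohedra. The Voronoi polytope of a lattice is an example, and Voronoi \cite{Vor} conjectured that there are no others up to affine transformations.

The conjecture is known for $d\leq 5$, see \cite{Del,Gar25}. In arbitrary dimension it has been proved for primitive parallelohedra \cite{Vor}, under restrictions on the faces of codimension two \cite{Zhi} or three \cite{Ord}, for zonotopes \cite{Erd}, and under a homological condition on the boundary \cite{GGM}. Garber \cite{Gar21} used these criteria to treat parallelohedra with the combinatorics of a perturbation of one of the dual root lattices $\ssd_d^*$, $\sse_6^*$, $\sse_7^*$, $\sse_8^*$. His argument goes through the Delone decompositions of these lattices one at a time.

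In this paper we start from the feature that all these lattices have in common, namely their reflections, and we assume nothing about the combinatorics of the polytope. We place the center of a parallelohedron $P$ at the origin. A {\it mirror} of $P$ is a linear involution that preserves $P$ and fixes a hyperplane pointwise. Its $(-1)$-eigenline is the {\it direction} of the mirror; it need not be orthogonal to the hyperplane. Our main result is the following reduction.

\begin{thm}\label{thm:main}
Let $P$ be a $d$-dimensional parallelohedron and let $G$ be a group generated by mirrors of $P$ whose directions span a $k$-dimensional space. Then some translate $S$ of the fixed subspace of $G$ has the following two properties.
\begin{enumerate}
\item The section $P\cap S$ is a $(d-k)$-dimensional parallelohedron.
\item $P$ satisfies the Voronoi conjecture if and only if $P\cap S$ does.
\end{enumerate}
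\end{thm}

Together with the known low-dimensional cases it gives a new family of parallelohedra for which the conjecture is true.

\begin{thm}\label{thm:corank}
The Voronoi conjecture holds for every $d$-dimensional parallelohedron that has at least $d-5$ mirrors with linearly independent directions. If the conjecture is false, then a counterexample of the least dimension has no mirror.
\end{thm}

If there are $d$ independent mirrors, the polytopes can be listed. Recall that a convex body is {\it unconditional} if it is preserved by all sign changes of the coordinates. We identify a binary word with its support.

\begin{thm}\label{thm:class}
\leavevmode
\begin{enumerate}
\item The mirror directions of a parallelohedron span $\rr^d$ if and only if it is a linear image of the Voronoi polytope of a lattice lying between the root lattice and the weight lattice of a root system of rank $d$. The root system may be reducible, and its components may be scaled arbitrarily.
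\item An unconditional convex body tiles $\rr^d$ by translations if and only if, after rescaling the axes, it is the set of all $x\in[-1,1]^d$ such that
\begin{equation}\label{eq:code}
\sum_{i\in c}w_i|x_i|\leq \frac12\sum_{i\in c}w_i\qquad\text{for all }c\in C,
\end{equation}
where $C\subseteq\mathbb F_2^d$ is a linear code and $w_1,\ldots,w_d>0$.
\end{enumerate}
\end{thm}

Part (1) covers the Voronoi polytopes of all root lattices and their duals, of the Niemeier lattices with roots, and of all lattices obtained from binary codes by Construction~A \cite{CS}. The local structure of such tilings is not restricted as in \cite{Zhi,Ord}. For example, the cycle code of a graph with three disjoint cycles gives a lattice with a parallelepiped among its Delone faces. Theorem~\ref{thm:corank} and the theorem of \cite{Gar21} do not contain one another: the latter prescribes the combinatorics but allows polytopes without mirrors. We do not settle the Voronoi conjecture in general.

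The closest earlier reductions of dimension that we know concern projections. Venkov \cite{Ven59} showed that a parallelohedron projects onto a parallelohedron along any subspace in which it has positive width, and Magazinov \cite{Mag} proved that the conjecture passes from a parallelohedron to its Minkowski sum with a segment whenever this sum tiles. One of our lemmas extends a theorem from \cite{Mag}. The use of alcoves goes back to the computation of the Voronoi polytopes of root lattices and their duals by Conway and Sloane \cite[Ch.~21]{CS}.

The idea of the proof is as follows. The mirrors and the translations generate an affine Weyl group. The section over the barycenter of an alcove is a tiling by translates of one polytope. A quadratic form for this section extends to a form for which the facets meeting the section are bisectors, and this property then spreads to the remaining facets in the order of their distance from the section. Neither canonical scalings nor the classification of dual $3$-cells is needed.

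Section~\ref{sec:vor} collects the basic facts on parallelohedra, and Section~\ref{sec:euclid} proves a connectivity property of facet vectors in a Euclidean lattice. The section is constructed in Section~\ref{sec:alcove}. Facets that meet it are treated in Section~\ref{sec:meet} and the other facets in Section~\ref{sec:miss}. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} discusses the limits of the method.

\section{Parallelohedra, facets, and quadratic forms}\label{sec:vor}

We recall the standard facts from \cite{Min,Ven,McM}. A convex body $P$ that tiles $\rr^d$ by translations is a centrally symmetric polytope. If it is centered at the origin, then it belongs to exactly one face-to-face tiling $\mathcal T$ by translates. The centers of the tiles form a lattice $\Lambda$, and we write $P_\lambda=P+\lambda$ for $\lambda\in\Lambda$.

The map $x\mapsto\lambda+\mu-x$ exchanges $P_\lambda$ and $P_\mu$. Hence a non-empty intersection $P_\lambda\cap P_\mu$ is a face of $\mathcal T$ with center of symmetry $(\lambda+\mu)/2$. If this face is a facet, we denote it by $F(\lambda,\mu)$ and call $\mu-\lambda$ a {\it facet vector}. Facet vectors generate $\Lambda$, so every linear symmetry of $P$ preserves $\Lambda$ and $\mathcal T$. In particular, the linear symmetries of $P$ form a finite group.

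A face of codimension two is called a {\it ridge}. There are two kinds of ridges.
\begin{itemize}
\item A {\it triangular} ridge belongs to three tiles $P_\lambda,P_\mu,P_\nu$ and to three pairwise non-parallel facets. The triple $\lambda,\mu,\nu$ is a {\it dual triangle}.
\item A {\it quadrangular} ridge belongs to four tiles with centers $\lambda$, $\mu$, $\mu+b$, $\lambda+b$. The facets $F(\lambda,\mu)$ and $F(\lambda,\mu)+b$ lie in one hyperplane, on the two sides of the ridge. The same is true for the other two facets.
\end{itemize}

\begin{defin}
A positive definite quadratic form $Q$ is a {\it Voronoi form} for $P$ if
$$P=\{x: Q(x)\leq Q(x-\lambda)\text{ for all }\lambda\in\Lambda\}.$$
A facet $F(\lambda,\mu)$ is {\it $Q$-bisecting} if $Q(x-\lambda)=Q(x-\mu)$ at all its points.
\end{defin}

We write $Q(x,x')$ for the bilinear form of $Q$. In this language the conjecture reads as follows.

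\begin{conj}[Voronoi \cite{Vor}]
Every parallelohedron has a Voronoi form.
\end{conj}

\begin{thm}[Delone \cite{Del} for $d\leq 4$, Garber \cite{Gar25} for $d=5$]\label{thm:five}
Every parallelohedron of dimension at most five has a Voronoi form.
\end{thm}

Theorem~\ref{thm:five} is not used in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:bisect}
Let $Q$ be a positive definite form.
\begin{enumerate}
\item $Q$ is a Voronoi form for $P$ if and only if all facets are $Q$-bisecting.
\item If two of the three facets at a triangular ridge are $Q$-bisecting, then so is the third.
\end{enumerate}
\end{lemma}

\begin{proof}
If all facets are bisecting, then $P$ is defined by some of the inequalities of the Voronoi polytope and therefore contains it. The two polytopes have the same volume, so they coincide. The converse is clear.

In part (2), all points of the ridge are equidistant from the three centers. The center of the third facet is the midpoint of two of them, so it is equidistant from these two as well. This point and the ridge affinely span the third facet.
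\end{proof}

Being bisecting is a linear condition on $Q$, and it is preserved by lattice translations of the facet. In particular, the average of a Voronoi form over a group of linear symmetries of $P$ is again a Voronoi form.

\begin{lemma}\label{lem:extend}
Let $\phi$ be an odd function from the set of facet vectors to an abelian group. Suppose that $\phi(\mu-\lambda)+\phi(\nu-\mu)+\phi(\lambda-\nu)=0$ for every dual triangle. Then $\phi$ extends to a homomorphism on $\Lambda$.
\end{lemma}

\begin{proof}
For a generic path, add the values of $\phi$ on the facet vectors of the facets that it crosses. The sum is zero for a small loop around a ridge of either kind. Since $\rr^d$ is simply connected, the sum depends only on the first and the last tile. It is also invariant under translations, so it defines the required homomorphism.
\end{proof}

\section{Facet vectors of Euclidean lattices}\label{sec:euclid}

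In this section $P$ is the Voronoi polytope of a lattice $\Lambda$ for a form $q$, and we write $\langle x,x'\rangle=q(x,x')$. By Voronoi's criterion, a non-zero $t\in\Lambda$ is a facet vector if and only if
\begin{equation}\label{eq:relevant}
\langle r,t\rangle<|r|^2\qquad\text{for all }r\in\Lambda\setminus\{0,t\}.
\end{equation}
As in Kneser's proof of the unique orthogonal decomposition \cite{Kne}, we join two facet vectors if they are not orthogonal. The connected components of this graph will be called {\it components}. Their spans form an orthogonal decomposition of the space.

\begin{lemma}\label{lem:sum}
Every non-zero $v\in\Lambda$ is a sum of facet vectors $r_j$ such that $\sum_j|r_j|^2\leq|v|^2$ and $\langle r_j,v\rangle\geq|r_j|^2$ for all $j$.
\end{lemma}

\begin{proof}
Write $v$ as a sum of non-zero lattice vectors with the least possible $\sum_j|r_j|^2$ and, subject to this, with the largest number of terms. Then $\langle r_i,r_j\rangle\geq0$ for $i\neq j$, because otherwise we could merge two terms. This gives both inequalities. If some $r_j$ violated \eqref{eq:relevant}, we could split it into two non-zero terms without increasing the sum of squares.
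\end{proof}

For real-valued homomorphisms the next lemma is Magazinov's theorem on crosses \cite{Mag}. We need it for homomorphisms to finite groups.

\begin{lemma}\label{lem:cross}
Let $\alpha$ and $\beta$ be homomorphisms from $\Lambda$ to abelian groups. If neither of them vanishes identically on a certain component, then there is a facet vector $t$ with $\alpha(t)\neq0$ and $\beta(t)\neq0$.
\end{lemma}

\begin{proof}
Consider chains of facet vectors $t_0,\ldots,t_m$ in which consecutive vectors are not orthogonal, $\alpha(t_0)\neq0$, and $\beta(t_m)\neq0$. Take a chain with the least $\sum_i|t_i|^2$. We have to show that $m=0$, so suppose that $m\geq1$.

Put $\varphi=\beta$ if $m=1$ and $\varphi=\langle\,\cdot\,,t_2\rangle$ if $m\geq2$. Then $\varphi(t_1)\neq0$. Moreover $\alpha(t_1)=0$ and $\varphi(t_0)=0$, since otherwise $t_0$ or $t_1$ could be deleted. Changing the sign of $t_1$ if necessary, we assume that $\langle t_0,t_1\rangle<0$. The vector $v=t_0+t_1$ satisfies
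$$\alpha(v)\neq0,\qquad\varphi(v)\neq0,\qquad|v|^2<|t_0|^2+|t_1|^2.$$

Decompose $v$ by Lemma~\ref{lem:sum}. There is a term $r$ with $\alpha(r)\neq0$ and a term $r'$ with $\varphi(r')\neq0$. If one term has both properties, it can replace the pair $t_0,t_1$, contrary to minimality. Hence $r$ and $r'$ are different terms and $|r|^2+|r'|^2<|t_0|^2+|t_1|^2$.

If $|r|<|t_0|$, then \eqref{eq:relevant} gives $\langle r,t_0\rangle<|r|^2\leq\langle r,v\rangle$. So $\langle r,t_1\rangle>0$, and $r$ can replace $t_0$. Otherwise $|r'|<|t_1|$. In the same way $\langle r',t_0\rangle>0$, and $r'$ can replace $t_1$. Both cases contradict minimality.
\end{proof}

\begin{lemma}\label{lem:rescale}
Let $\chi$ be a homomorphism from $\Lambda$ to an abelian group, and let $\kappa$ be a positive even function on the facet vectors $t$ with $\chi(t)\neq0$. Suppose that in every dual triangle $\kappa$ has the same value on all sides on which it is defined. Then $P$ has a Voronoi form $q'$ such that
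$$q'(t,\cdot)=\kappa(t)\,q(t,\cdot)$$
for all facet vectors $t$ with $\chi(t)\neq0$.
\end{lemma}

\begin{proof}
For $c>0$ put $\chi_c(t)=\chi(t)$ if $\kappa(t)$ is defined and equals $c$, and $\chi_c(t)=0$ for all other facet vectors. On each dual triangle $\chi_c$ either agrees with $\chi$ or vanishes. By Lemma~\ref{lem:extend} it extends to a homomorphism. If $c\neq c'$, then $\chi_c$ and $\chi_{c'}$ are never both non-zero on a facet vector. By Lemma~\ref{lem:cross}, $\kappa$ takes at most one value on each component.

Multiply $q$ on the span of each component by this value, or by $1$ if there is none, and keep the spans orthogonal. Every facet remains bisecting, so the new form is a Voronoi form.
\end{proof}

\section{The section over the barycenter of an alcove}\label{sec:alcove}

From now on $P$ is an arbitrary parallelohedron. In Sections~\ref{sec:alcove}--\ref{sec:miss}, $G$ is a non-trivial {\it irreducible} reflection group generated by mirrors of $P$. We fix a $G$-invariant inner product $\langle\cdot,\cdot\rangle$ and write $\rr^d=W\oplus U$, where $W$ is spanned by the directions of the mirrors and $U$ is the fixed subspace. The two components of a point $x$ are denoted by $\pi x\in W$ and $\bar x\in U$. We allow $U=0$.

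\subsection{The alcove}

Let $r\in G$ be a reflection. The vectors $\lambda-r\lambda$ belong to $\Lambda$, so the direction of $r$ contains two primitive lattice vectors $\pm a$. Then $rx=x-a^\vee(x)a$, where $a^\vee$ is a linear function with $a^\vee(\Lambda)\subseteq\zz$. The vectors $\pm a$ for all reflections of $G$ form an irreducible root system in $W$.

The maps $x\mapsto rx+na$ with $n\in\zz$ are reflections in the hyperplanes $a^\vee(x)=n$, which we call {\it affine mirrors}. They preserve $\mathcal T$, act trivially on the $U$-component, and generate an affine Weyl group $\widetilde G$. We use the following standard facts, see \cite[Ch.~4]{Hum}. The affine mirrors cut $W$ into open simplices, called {\it alcoves}. The group $\widetilde G$ permutes the alcoves transitively, and the closure of an alcove contains exactly one point of every orbit.

Fix an alcove $A$ with a vertex at the origin, let $y$ be its barycenter, and put
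$$\Pi=A\times U,\qquad S=\{y\}\times U,\qquad\Lambda^+=\{\lambda\in\Lambda:\pi\lambda\in\cl A\}.$$
Every lattice point lies on an affine mirror of each direction. Therefore $\pi\lambda$ is a vertex of $A$ for every $\lambda\in\Lambda^+$. We say that $\lambda\in\Lambda^+$ lies {\it over} $\bar\lambda$.

\begin{lemma}\label{lem:sym}
\leavevmode
\begin{enumerate}
\item If $P_\lambda$ meets $\Pi$, then $\lambda\in\Lambda^+$.
\item For $\lambda,\mu\in\Lambda^+$ there are symmetries $\gamma_\lambda$ and $\sigma_{\lambda\mu}$ of $\mathcal T$ such that $\gamma_\lambda(0)=\lambda$ and $\sigma_{\lambda\mu}$ exchanges $\lambda$ and $\mu$. On $W$ they act by isometries that preserve $A$ and fix $y$. On $U$ they act by $\bar x\mapsto\bar x+\bar\lambda$ and $\bar x\mapsto\bar\lambda+\bar\mu-\bar x$, respectively.
\item All points $\pi\lambda$ with $\lambda\in\Lambda^+$ are at the same distance from $y$.
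\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda\notin\Lambda^+$, then an affine mirror strictly separates $\lambda$ from $\Pi$. If $P_\lambda$ met $\Pi$, this mirror would pass through an interior point of $P_\lambda$. That point would also be interior to the mirror image of $P_\lambda$, which is a different tile. This proves (1).

The map $x\mapsto\lambda+\mu-x$ preserves $\mathcal T$ and permutes the affine mirrors. It takes $A$ to an alcove whose closure contains $\pi\lambda$ and $\pi\mu$. Let $w\in\widetilde G$ take this alcove back to $A$. Since $\cl A$ meets each orbit once, $w$ fixes $\lambda$ and $\mu$. The composition is $\sigma_{\lambda\mu}$. In the same way we obtain $\gamma_\lambda$ from the translation by $\lambda$. An isometry of a simplex fixes its barycenter, which completes (2). Part (3) follows because $\gamma_\lambda$ takes $0$ to $\lambda$ and fixes $y$.
\end{proof}

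\subsection{The section}

We identify $S$ with $U$. Put $\bar P=P\cap S$ and $\bar\Lambda=\{\bar\lambda:\lambda\in\Lambda\}$. Since $|G|\bar\lambda=\sum_{g\in G}g\lambda\in\Lambda$, both $\bar\Lambda$ and $\Lambda\cap U$ are lattices of full rank in $U$.

\begin{lemma}\label{lem:section}
The polytope $\bar P$ is a parallelohedron in $U$ with center $0$ and lattice $\bar\Lambda$. For $\lambda\in\Lambda^+$ we have $P_\lambda\cap S=\bar P+\bar\lambda$.
\end{lemma}

\begin{proof}
The symmetry $\gamma_\lambda$ gives the last claim, and $\sigma_{00}$ gives $\bar P=-\bar P$. Every point of $\Lambda$ can be moved to $\Lambda^+$ by $\widetilde G$, so every point of $\bar\Lambda$ has a point of $\Lambda^+$ over it. By Lemma~\ref{lem:sym}(1), the translates of $\bar P$ by $\bar\Lambda$ cover $S$. The intersection of two different translates is the section of a common face of two tiles. Hence it is a face of both translates, and it is a proper face because they are different.
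\end{proof}

Let $\chi:\bar\Lambda\to\bar\Lambda/(\Lambda\cap U)$ be the quotient map. For $\bar a\in\bar\Lambda$ let
$$N(\bar a)=\{\pi\lambda:\lambda\in\Lambda^+,\ \bar\lambda=\bar a\}.$$
This is a non-empty set of vertices of $A$. The sets $N(\bar a)$ and $N(\bar b)$ are equal if $\chi(\bar b-\bar a)=0$ and disjoint otherwise. They may have more than one element, and in that case $S$ lies in the union of the boundaries of the tiles.

\subsection{Equations of facets}

A facet of $\mathcal T$ is {\it inner} if it meets $\Pi$. The centers of its two tiles belong to $\Lambda^+$.

\begin{lemma}\label{lem:equation}
Let $F=F(\lambda,\mu)$ with $\lambda,\mu\in\Lambda^+$. There is a linear function $\ell_F$ on $U$ such that the half-space containing $P_\lambda$ and bounded by $\aff F$ is
\begin{equation}\label{eq:facet}
\langle\pi\mu-\pi\lambda,\ \pi x-y\rangle+\ell_F\Bigl(\bar x-\frac{\bar\lambda+\bar\mu}{2}\Bigr)\leq0.
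\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be an outer normal of $P_\lambda$ at $F$. The reflection in a wall of $A$ that contains both $\pi\lambda$ and $\pi\mu$ preserves the two tiles, so $n$ is parallel to this wall. The intersection of all such walls is the affine hull of $\pi\lambda$ and $\pi\mu$. Thus $\pi n=c(\pi\mu-\pi\lambda)$ for some $c$.

Suppose that $\pi\lambda\neq\pi\mu$, and let $r$ be the reflection in the wall opposite to $\pi\mu$. It preserves $P_\lambda$ and moves $\mu$, so it takes $F$ to another facet of $P_\lambda$. For the center $m$ of $F$ we get $\langle n,m-rm\rangle>0$. The vector $m-rm=(\mu-r\mu)/2$ lies in $W$ and has a positive inner product with $\pi\mu-\pi\lambda$. Hence $c>0$, and we may assume that $c=1$.

Finally, $\aff F$ passes through $m$, and $\langle\pi\mu-\pi\lambda,\pi m-y\rangle=0$ by Lemma~\ref{lem:sym}(3).
\end{proof}

The function $\ell_F$ is unique if $\pi\lambda\neq\pi\mu$, and it is unique up to a positive factor if $\pi\lambda=\pi\mu$. For a positive definite form $q$ on $U$ put
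$$Q_q(x)=|\pi x|^2+q(\bar x).$$
The elements of $\widetilde G$ and the maps $\gamma_\lambda$ are isometries for all these forms. By Lemma~\ref{lem:sym}(3), the $Q_q$-bisector of $\lambda$ and $\mu$ is given by equality in \eqref{eq:facet} with $q(\bar\mu-\bar\lambda,\cdot)$ in place of $\ell_F$. Therefore $F$ is $Q_q$-bisecting if
\begin{equation}\label{eq:criterion}
\ell_F=q(\bar\mu-\bar\lambda,\cdot),
\end{equation}
where a positive factor is allowed when $\pi\lambda=\pi\mu$.

\section{Facets that meet the section}\label{sec:meet}

Let $F=F(\lambda,\mu)$ meet $S$. By Lemmas~\ref{lem:section} and \ref{lem:equation},
$$F\cap S=(\bar P+\bar\lambda)\cap(\bar P+\bar\mu)
=\Bigl\{\bar x\in\bar P+\bar\lambda:\ \ell_F\Bigl(\bar x-\frac{\bar\lambda+\bar\mu}{2}\Bigr)=0\Bigr\}.$$
The codimension of this face in $S$ is called the {\it order} of $F$. We consider the facets by increasing order.

\subsection{Order zero}

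The order is zero exactly when $\bar\lambda=\bar\mu$, and this happens exactly when $\ell_F=0$. Such a facet is parallel to $U$, and by \eqref{eq:criterion} it is $Q_q$-bisecting for every $q$.

For $\lambda\in\Lambda^+$ define
$$C_\lambda=\{\xi\in W:\langle\pi\lambda,\xi\rangle\geq\langle w,\xi\rangle\text{ for all }w\in N(\bar\lambda)\}.$$
As $\lambda$ runs through the points over a fixed $\bar a$, these are the normal cones of the simplex with vertex set $N(\bar a)$. They cover $W$ and have non-empty disjoint interiors.

\begin{lemma}\label{lem:zero}
If $\lambda\in\Lambda^+$ and $x\in P_\lambda$, then $\pi x-y\in C_\lambda$.
\end{lemma}

\begin{proof}
The tiles through the point $(y,\bar\lambda)$ are the tiles $P_\nu$ with $\nu$ over $\bar\lambda$, and all facets through this point have order zero. By \eqref{eq:facet}, the tangent cone of $P_\nu$ at this point is defined by some of the inequalities of $C_\nu\times U$, so it contains $C_\nu\times U$. The tangent cones have disjoint interiors and the cones $C_\nu\times U$ cover the space. Hence the two families coincide.
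\end{proof}

\subsection{Order one}

In the rest of this section and in the next one we assume that $\bar P$ has a Voronoi form. The facets of order one tell us which of its Voronoi forms has to be used.

\begin{lemma}\label{lem:one}
There is a Voronoi form $q$ for $\bar P$ such that all facets of order one are $Q_q$-bisecting.
\end{lemma}

\begin{proof}
Fix a Voronoi form $q_0$ for $\bar P$. If $F=F(\lambda,\mu)$ has order one, then $\bar t=\bar\mu-\bar\lambda$ is a facet vector of $\bar P$ and
$$\ell_F=\kappa(\lambda,\mu)\,q_0(\bar t,\cdot)$$
with $\kappa(\lambda,\mu)=\kappa(\mu,\lambda)>0$. If $\pi\lambda=\pi\mu$, we normalize $\ell_F$ so that $\kappa(\lambda,\mu)=1$.

\smallskip
{\it Step 1. If $\chi(\bar t)=0$, then $\pi\lambda=\pi\mu$.}
In this case $\pi\mu\in N(\bar\lambda)$. If $\pi\mu\neq\pi\lambda$, then by Lemma~\ref{lem:zero} the tile $P_\lambda$ lies in the half-space $\langle\pi\mu-\pi\lambda,\pi x-y\rangle\leq0$. The center of $F$ is on the boundary of this half-space, so all of $F$ is. This means that $\ell_F=0$, a contradiction.

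Consequently, the facets with $\chi(\bar t)=0$ are $Q_q$-bisecting for every Voronoi form $q$ of $\bar P$.

\smallskip
{\it Step 2. If $\chi(\bar t)\neq0$, then $\kappa(\lambda,\mu)$ depends only on $\bar t$.}
Let $\bar a,\bar b\in\bar\Lambda$ be such that $\bar t=\bar b-\bar a$ is a facet vector; for the moment $\chi(\bar t)$ is arbitrary. The tiles through the point $(y,(\bar a+\bar b)/2)$ are those over $\bar a$ and $\bar b$. We write their tangent cones at this point in coordinates $(\xi,\eta)\in W\times U$. By \eqref{eq:facet} and Lemma~\ref{lem:zero}, for $\lambda$ over $\bar a$ and $\mu$ over $\bar b$ these cones are
$$\{\xi\in C_\lambda,\ q_0(\bar t,\eta)\leq\phi_\lambda(\xi)\}
\qquad\text{and}\qquad
\{\xi\in C_\mu,\ q_0(\bar t,\eta)\geq\phi_\mu(\xi)\}$$
with continuous functions $\phi_\lambda$ and $\phi_\mu$.

Suppose that $C_\lambda\cap C_\mu$ has non-empty interior. No other tangent cone has points with $\xi$ in this interior, so $\phi_\lambda=\phi_\mu$ there. Thus $P_\lambda$ and $P_\mu$ share a facet, and by continuity
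\begin{equation}\label{eq:phi}
\phi_\lambda(\xi)=\phi_\mu(\xi)=-\frac{\langle\pi\mu-\pi\lambda,\xi\rangle}{\kappa(\lambda,\mu)}
\qquad\text{for all }\xi\in C_\lambda\cap C_\mu.
\end{equation}

Now let $\chi(\bar t)\neq0$, so that $N(\bar a)$ and $N(\bar b)$ are disjoint. The vertices of $A$ are affinely independent, so the values of $\langle\cdot,\xi\rangle$ on them can be prescribed arbitrarily up to a common additive constant. In particular, $C_\lambda\cap C_\mu$ has non-empty interior for all $\lambda$ over $\bar a$ and $\mu$ over $\bar b$. Let $\mu'$ be another point over $\bar b$. Prescribe the value $0$ at $\pi\lambda$, the value $1$ at $\pi\mu$ and $\pi\mu'$, and the value $-1$ at all other vertices. Then $\xi\in C_\lambda\cap C_\mu\cap C_{\mu'}$, and \eqref{eq:phi} gives $\kappa(\lambda,\mu)=\kappa(\lambda,\mu')$.

The same argument applies with $\bar a$ and $\bar b$ exchanged, so $\kappa$ depends only on the pair $\{\bar a,\bar b\}$. The symmetries $\gamma_\nu$ preserve $\kappa$ and induce all translations of $\bar\Lambda$. Hence $\kappa$ is an even function of $\bar t$, which we denote by $\kappa(\bar t)$.

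\smallskip
{\it Step 3. In a dual triangle $\bar a_1,\bar a_2,\bar a_3$ of $\bar P$, the function $\kappa$ has the same value on all sides with $\chi\neq0$.}
Choose $\lambda_i$ over $\bar a_i$ so that $\pi\lambda_i=\pi\lambda_j$ whenever $\chi(\bar a_j-\bar a_i)=0$. Any two of the sets $N(\bar a_i)$ are equal or disjoint, so the interiors of the three cones $C_{\lambda_i}$ have a non-empty intersection $O$. By Step~2, any two of the tiles $P_{\lambda_i}$ share a facet. For each $\xi\in O$ and small $\varepsilon>0$, each of these facets has a point with $W$-component $y+\varepsilon\xi$.

Let $p\in S$ be a relative interior point of the ridge that corresponds to the triangle. The tiles through $p$ are those over $\bar a_1,\bar a_2,\bar a_3$. Let $T_i$ be the tangent cone of $P_{\lambda_i}$ at $p$, and fix $\xi\in O$. By Lemma~\ref{lem:zero}, the three closed convex sets $K_i=\{\eta\in U:(\xi,\eta)\in T_i\}$ cover $U$. By the previous paragraph they intersect pairwise. Take a point in each pairwise intersection. These points span a triangle that is covered by the sets $K_i$, each of which contains one side. By Sperner's lemma the three sets have a common point $\eta$.

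The point $p+(\xi,\eta)$ lies in the hyperplanes of the three facets, and so does $p$. Therefore
$$\frac{\langle\pi\lambda_j-\pi\lambda_i,\xi\rangle}{\kappa(\lambda_i,\lambda_j)}+q_0(\bar a_j-\bar a_i,\eta)=0$$
for $(i,j)=(1,2),(2,3),(3,1)$. In the sum of these equations $\eta$ cancels. Since $O$ is open, we obtain
$$\frac{\pi\lambda_2-\pi\lambda_1}{\kappa(\lambda_1,\lambda_2)}+
\frac{\pi\lambda_3-\pi\lambda_2}{\kappa(\lambda_2,\lambda_3)}+
\frac{\pi\lambda_1-\pi\lambda_3}{\kappa(\lambda_3,\lambda_1)}=0.$$
The non-zero terms correspond to the sides with $\chi\neq0$. Distinct vertices of $A$ are affinely independent, so the denominators of the non-zero terms are equal.

\smallskip
By Steps 2 and 3 we can apply Lemma~\ref{lem:rescale} to $\bar P$, $\chi$, and $\kappa$. It gives a Voronoi form $q$ with $q(\bar t,\cdot)=\kappa(\bar t)q_0(\bar t,\cdot)$ whenever $\chi(\bar t)\neq0$. This is \eqref{eq:criterion} for all facets that are not covered by Step~1.
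\end{proof}

\subsection{Higher orders}

We fix the form $q$ from Lemma~\ref{lem:one} and put $Q=Q_q$. If $U=0$, then only order zero occurs, and we put $Q(x)=|x|^2$. From now on ``bisecting'' means $Q$-bisecting.

\begin{lemma}\label{lem:higher}
Every facet that meets $S$ is bisecting.
\end{lemma}

\begin{proof}
We use induction on the order. Let $F=F(\lambda,\mu)$ have order at least two, put $E=F\cap S$, and let $p$ be the center of $E$. The kernel of $\ell_F$ is a hyperplane in $U$, so it contains a vector $v$ that is not parallel to $E$. This vector is parallel to $F$, but $p+\varepsilon v\notin F$ for all $\varepsilon>0$. Hence some ridge $R\subset F$ through $p$ is not parallel to $v$. A facet that contains $R$ and does not lie in $\aff F$ is not parallel to $v$ either, so its order is positive.

We will use that a face of the tiling of $S$ that contains $p$ contains all of $E$. If $R$ is quadrangular, then a facet $F(\lambda+b,\mu+b)$ passes through $p$. Its section $E+\bar b$ contains $E$, so $\bar b=0$. Then $F(\lambda,\lambda+b)$ has order zero, a contradiction.

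Thus $R$ is triangular. Let $P_\nu$ be its third tile. The facets $F(\lambda,\nu)$ and $F(\mu,\nu)$ have positive order, so $\bar\nu$ differs from $\bar\lambda$ and $\bar\mu$. Their sections contain $E$ and have centers $(\bar\lambda+\bar\nu)/2$ and $(\bar\mu+\bar\nu)/2$, which differ from the center of $E$. Hence both sections are strictly larger faces than $E$, and both facets have smaller order than $F$. They are bisecting by induction, and Lemma~\ref{lem:bisect}(2) applies.
\end{proof}

\section{Facets that miss the section}\label{sec:miss}

For an inner facet $F$ let $z(F)$ be the point of the compact convex set $\pi(F\cap\cl\Pi)$ nearest to $y$, and put $\delta(F)=|y-z(F)|$. Then $\delta(F)=0$ exactly when $F$ meets $S$. The function $\delta$ takes finitely many values, because there are finitely many inner facets modulo $\Lambda\cap U$.

\begin{lemma}\label{lem:nearest}
For every inner facet $F$, the vector $y-z(F)\in W$ is parallel to $F$.
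\end{lemma}

\begin{proof}
Let $F=F(\lambda,\mu)$. The symmetry $\sigma_{\lambda\mu}$ preserves $F$ and $\Pi$. It acts on $W$ by an isometry that fixes $y$, so it also fixes the unique nearest point $z(F)$. This isometry exchanges $\pi\lambda$ and $\pi\mu$, so $z(F)$ is equidistant from them, and so is $y$. Therefore $\langle\pi\mu-\pi\lambda,y-z(F)\rangle=0$, and the claim follows from \eqref{eq:facet}.
\end{proof}

\begin{lemma}\label{lem:inner}
Every inner facet is bisecting.
\end{lemma}

\begin{proof}
Suppose not, and let $F$ be an inner facet that is not bisecting and has the least value $\delta=\delta(F)$. By Lemma~\ref{lem:higher}, $\delta>0$. Choose $x\in F\cap\cl\Pi$ with $\pi x=z(F)$, and put $v=y-\pi x$. By Lemma~\ref{lem:nearest}, $v$ is parallel to $F$.

Let $F'$ be an inner facet that contains $x$ and is not parallel to $v$. The set $\pi(F'\cap\cl\Pi)$ contains $\pi x$, but by Lemma~\ref{lem:nearest} the point $\pi x$ is not $z(F')$. So $\delta(F')<\delta$. We conclude that
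\begin{equation}\label{eq:transversal}
\text{every inner facet through $x$ that is not parallel to $v$ is bisecting.}
\end{equation}

Take $0<\varepsilon<1$ so small that every face of $\mathcal T$ at distance at most $2\varepsilon\delta$ from $x$ contains $x$. Note that $x+\varepsilon v\in\Pi$. Choose a point $x_0\in\Pi$ in the relative interior of $F$ such that $|x_0-x|<\varepsilon\delta$ and $x_1=x_0+\varepsilon v\in\Pi$. The segment $[x_0,x_1]$ lies in $\Pi\cap\aff F$, and every face that it meets contains $x$. For generic $x_0$ it avoids all faces of codimension at least three and all ridges parallel to $v$.

Follow the segment from $x_0$. Whenever it leaves a lattice translate of $F$ through a quadrangular ridge, it enters another lattice translate of $F$. All these translates are inner, and none of them is bisecting. If we reach $x_1$ in this way, then $x_1$ belongs to such a translate $F_1$, and
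$$\delta(F_1)\leq|\pi x_1-y|\leq(1-\varepsilon)\delta+|x_0-x|<\delta.$$
This contradicts the choice of $F$.

Otherwise the segment leaves some translate $F_1$ through a triangular ridge. The other two facets at this ridge are inner and contain $x$. They are not parallel to $v$, because $F_1$ is parallel to $v$ and the ridge is not. By \eqref{eq:transversal} they are bisecting. Then $F_1$ is bisecting by Lemma~\ref{lem:bisect}(2), which is again a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We first finish the case of an irreducible group.

\begin{lemma}\label{lem:irreducible}
In the setting of Section~\ref{sec:alcove}, $P$ has a Voronoi form if and only if $\bar P$ has one.
\end{lemma}

\begin{proof}
Suppose that $\bar P$ has a Voronoi form, and let $Q$ be as in Section~\ref{sec:meet}. Let $F$ be any facet of $\mathcal T$. If $F$ lies in an affine mirror, then the reflection in this mirror is a $Q$-isometry that fixes $F$ pointwise and exchanges its two tiles. So $F$ is bisecting. Otherwise an element of $\widetilde G$ takes $F$ to an inner facet, and $F$ is bisecting by Lemma~\ref{lem:inner}. By Lemma~\ref{lem:bisect}(1), $Q$ is a Voronoi form for $P$.

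Conversely, average a Voronoi form for $P$ over $G$. For an invariant form the spaces $W$ and $U$ are orthogonal, and the restriction to $W$ is proportional to $|\cdot|^2$ because $G$ is an irreducible reflection group. After scaling, the averaged form is $Q_q$ for some $q$. By Lemma~\ref{lem:sym}(3), every $\bar x\in\bar P$ satisfies $q(\bar x)\leq q(\bar x-\bar\lambda)$ for all $\lambda\in\Lambda^+$. So $\bar P$ lies in the Voronoi polytope of $\bar\Lambda$ for $q$, and they coincide since their volumes are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$; for $k=0$ there is nothing to prove. Write $G=G_1\times G'$, where $G_1$ is an irreducible factor of the finite reflection group $G$. Lemmas~\ref{lem:section} and \ref{lem:irreducible}, applied to $G_1$, give a section $\bar P$ in the fixed space $U$ of $G_1$. It is a parallelohedron, and it has a Voronoi form exactly when $P$ does.

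The group $G'$ fixes the space $W$ of $G_1$ pointwise. In particular it fixes $y$, so it acts on $U$ as a group generated by mirrors of $\bar P$. Their directions span a space of dimension $k-\dim W$. It remains to apply the induction hypothesis to $\bar P$ and $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank}]
If $k\geq d-5$, the section from Theorem~\ref{thm:main} has dimension at most five, and we apply Theorem~\ref{thm:five}. If a counterexample has a mirror, then Theorem~\ref{thm:main} with $k=1$ gives a counterexample of smaller dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(1) Let $G$ be generated by all mirrors of $P$, and suppose that their directions span $\rr^d$. The section from Theorem~\ref{thm:main} is a point, so $P$ has a Voronoi form, which we may take to be $G$-invariant. With respect to this form, the primitive lattice vectors $a$ in the directions of the mirrors form a root system of rank $d$. We have $a\in\Lambda$ and $a^\vee(\Lambda)\subseteq\zz$, so $\Lambda$ lies between the root lattice and the weight lattice. Conversely, any such lattice is preserved by the reflections in the roots, and so is its Voronoi polytope.

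(2) A convex body that tiles by translations is a parallelohedron \cite{Ven,McM}. If it is unconditional, then by (1) it has a Voronoi form. Averaging over the sign changes, we may assume that this form is diagonal. Rescale the axes so that $2e_i$ is a primitive lattice vector for every $i$, and write the form as $\sum_iw_ix_i^2$. For $\lambda\in\Lambda$ the vector $2\lambda_ie_i$ is the difference between $\lambda$ and its mirror image, so $\lambda_i\in\zz$. Hence $\Lambda=C+2\zz^d$ for a binary linear code $C$.

The Voronoi polytope of such a lattice lies in $[-1,1]^d$. For a point $x$ of this cube, the squared distance to the coset $c+2\zz^d$ equals
$$\sum_{i\in c}w_i(1-|x_i|)^2+\sum_{i\notin c}w_ix_i^2.$$
This is at least $\sum_iw_ix_i^2$ exactly when the inequality \eqref{eq:code} holds for $c$. So the Voronoi polytope is given by \eqref{eq:code}. The computation is valid for all codes and all positive weights, which proves the converse.
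\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Other sections}
Theorem~\ref{thm:main} can be combined with any known case of the conjecture. For instance, a parallelohedron with a mirror has a Voronoi form whenever the corresponding hyperplane section is primitive \cite{Vor}, is a zonotope \cite{Erd}, or satisfies Ordine's condition \cite{Ord}. For a single mirror the section is easy to find. It is parallel to the fixed hyperplane and passes through $a/4$, where $a$ is a primitive lattice vector in the direction of the mirror.

\subsection{Parallelohedra without mirrors}
A typical parallelohedron has no mirror, and for such polytopes our argument gives nothing. The reflections are essential in two places. In Lemma~\ref{lem:section} they make all cells of the section translates of each other, while a general section of a parallelohedral tiling has cells of many shapes. In Lemma~\ref{lem:nearest} they force the shortest way from a facet to the section to run in the hyperplane of that facet. This is why both of the other facets at a triangular ridge come closer to the section. We do not know a substitute for either property when the only symmetry is the central one.

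\subsection{Facet vectors in two subgroups}
Lemma~\ref{lem:cross} shows that the facet vectors of an irreducible Voronoi polytope are not contained in the union of two proper subgroups of the lattice. The statement makes sense for every parallelohedron that is not a direct sum, and it would follow from the Voronoi conjecture. Our proof compares the lengths of lattice vectors, so it needs a Voronoi form from the start. A proof for general parallelohedra would be a natural test for any approach to the full conjecture.

\end{document}
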